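\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{example}{Example}

\newcommand{\per}{\operatorname{per}}
\newcommand{\lce}{\operatorname{lce}}
\newcommand{\lcs}{\operatorname{lcs}}
\newcommand{\ext}[1]{\langle #1\rangle}

\title{A runs theorem for parameterized squares \\ over arbitrary alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{parameterized square} is a word whose second half arises from its first half by a bijective renaming of letters.
A \emph{run} is a maximal sequence of such squares that have equal length and start at consecutive positions.
For ordinary squares, Kolpakov and Kucherov [FOCS 1999] proved that a word of length $n$ has $O(n)$ runs and that they can be found in linear time.
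For parameterized squares, the best bounds valid for all alphabets were $O(n\log n)$ runs and $O(n\log n)$ time.
We prove that there are only $O(n)$ runs, with a constant independent of the number $\sigma$ of letters, although a word can have $\Theta(\sigma n)$ non-equivalent parameterized squares.
We also compute all runs, and count the non-equivalent and the distinct parameterized squares, in $O(n)$ expected time.
The linear bound extends to Cartesian-tree and palindrome matching.
Finally, we show that the maximum number of maximal parameterized repetitions is $\Theta(\sigma n)$, and that of runs of order-preserving squares is $\Theta(n\log\sigma)$.
\end{abstract}

\section{Introduction}
The theory of squares in words rests on two linear bounds.
The first says that a word of length $n$ has $O(n)$ distinct squares~\cite{FS}; in fact it has fewer than $n$~\cite{BL}.
The second describes where the squares occur.
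Call a maximal sequence of squares of one length, starting at consecutive positions, a \emph{run}.
A word may have $\Theta(n^2)$ occurrences of squares, but they form only $O(n)$ runs, and the runs can be computed in linear time.
This is the theorem of Kolpakov and Kucherov~\cite{KK}, sharpened by Bannai et al.~\cite{Runs}.%
\footnote{We do not require the halves to be primitive, so our runs are the \emph{generalised runs} of~\cite{NRW}.}

In Baker's parameterized model~\cite{Baker}, two words are equivalent if a bijection of the alphabet maps one to the other.
A \emph{parameterized square} is a concatenation of two equivalent words.
Kociumaka et al.~\cite{KRRW} asked how many of them a word with $\sigma$ letters can contain.
Hamai et al.~\cite{Hamai} found the analogue of the first bound: the maximum number of non-equivalent parameterized squares is $\Theta(\sigma n)$.
The analogue of the second has been missing.
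Nakashima, Radoszewski and Wale\'n~\cite{NRW} showed that there are $O(n\log n)$ runs.
They count the non-equivalent parameterized squares in $O(n\log n)$ time and list them in $O(n\sigma\log\sigma)$ time.

We show that the second bound, unlike the first, carries over with no dependence on the alphabet.

\begin{restatable}{theorem}{RunsThm}\label{thm:runs}
There is an absolute constant $C$ such that every word of length $n$, over any alphabet, has at most $Cn$ runs of parameterized squares.
The same holds for Cartesian-tree squares and for palindrome squares.
\end{restatable}

\begin{restatable}{theorem}{AlgoThm}\label{thm:algo}
For a word of length $n$ over an integer alphabet, all runs of parameterized squares can be computed in $O(n)$ expected time.
The non-equivalent parameterized squares, and those that are distinct as words, can be counted in $O(n)$ expected time and listed in $O(n+\mathit{output})$ expected time.
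The same holds for Cartesian-tree squares.
\end{restatable}

Both theorems are optimal up to constants, since $\mathtt{a}^n$ has $\lfloor n/2\rfloor$ runs.
Randomness is used only to build suffix trees.

In the exact model, runs are nearly the same objects as maximal periodic subwords.
In the parameterized model the two notions separate.
The linear bound also fails for order-preserving squares.
We find the correct order in both cases (see Table~\ref{tb:results}).

\begin{restatable}{theorem}{TightThm}\label{thm:tight}
Let $2\le\sigma\le n$, and consider words of length $n$ with at most $\sigma$ letters.
\begin{enumerate}
\item[(i)] The maximum number of maximal parameterized repetitions is $\Theta(\sigma n)$.
\item[(ii)] The maximum number of runs of order-preserving squares is $\Theta(n\log\sigma)$.
Theorem~\ref{thm:algo} holds for order-preserving squares with $n\log\sigma$ in place of $n$ in the running times.
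\end{enumerate}
\end{restatable}

\begin{table}[t]
\centering\small
\begin{tabular}{l|c|c|c|c}
 & \multicolumn{2}{c|}{Number of runs} & \multicolumn{2}{c}{Time to count squares}\\
Equivalence & earlier & here & earlier & here\\ \hline
Parameterized & $O(n\log n)$ & $\Theta(n)$ & $O(n\min\{\log n,\sigma\log\sigma\})$ & $O(n)$\\
Cartesian-tree & $O(n\log n)$ & $\Theta(n)$ & $O(n\log n)$ & $O(n)$\\
Palindrome & $O(n\log n)$ & $\Theta(n)$ & $O(n\log n)$ & --\\
Order-preserving & $O(n\log n)$ & $\Theta(n\log\sigma)$ & $O(n\min\{\log n,\sigma\})$ & $O(n\log\sigma)$
\end{tabular}
\caption{Earlier bounds are from~\cite{NRW} and, in the last row, also from~\cite{OPI,Gourdel,GGL}.
For the number of runs we quote the earlier bound that holds for all alphabets.
Our running times are in expectation.}
\label{tb:results}
\end{table}

The obstacle to an alphabet-free bound is the periodicity lemma.
Its parameterized versions~\cite{AG,Hamai} need commuting bijections or a length that grows with $\sigma$, and this growth is unavoidable~\cite{PPL}.
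We therefore do not work with bijections.
We describe a word by the \emph{arcs} that join consecutive occurrences of each letter, and apply the ordinary periodicity lemma to the arcs of each length separately.
A run ends because some arc has no counterpart in the other half.
If that arc is almost as long as the half, in a sense made precise below, we charge the run to the arc.
Otherwise a half of the last square lies near the boundary of the family of subwords with period at most $M$, for a suitable power of two $M$.
This boundary is a monotone staircase, and it accommodates only $O(n/M)$ runs.

\subsection{Related work}
The $O(n\log n)$ bound of~\cite{NRW} applies to every equivalence that is inherited by subwords.
It builds on the treatment of order-preserving squares by Crochemore et al.~\cite{OPI} and Gourdel et al.~\cite{Gourdel}.
Theorem~\ref{thm:tight}(ii) shows that it cannot be improved in that generality.
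Gawrychowski, Ghazawi and Landau~\cite{GGL} find the order-preserving squares in $O(\sigma n)$ time.
For ordinary squares, the linear-time listing is due to Gusfield and Stoye~\cite{GS}.

Several ingredients are borrowed.
The arcs are Baker's predecessor encoding~\cite{Baker}.
Branching squares and the argument of Lemma~\ref{lem:short} come from Stoye and Gusfield~\cite{SG}.
Rytter~\cite{Rytter} and Crochemore and Ilie~\cite{CI} bounded ordinary runs by grouping periods geometrically.
Our sampling is a difference cover, as in~\cite{BK}.
The reduction from counting squares to runs and longest previous factors is that of~\cite{NRW}; we implement it in linear time.

\section{Preliminaries}

\subsection{Words and windows}
Throughout, $w=w[0..n)$ is a word with at most $\sigma$ letters.
Algorithms run on a word RAM, and an \emph{integer alphabet} consists of integers in $[0,n^{O(1)}]$.

A \emph{window} $X=[a,b)$ is an interval of integers, empty if $b\le a$.
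It may extend outside $[0,n)$.
We write
\[
X+d=[a+d,b+d),\qquad X\ext{r}=[a-r,b+r).
\]
Thus $X\ext{r}$ is an enlargement of $X$ if $r>0$ and a trimming if $r<0$.

\subsection{Equivalences and arcs}
Two words of equal length are \emph{parameterized equivalent} if a bijection of letters maps one to the other.
They are \emph{order-preserving equivalent} if the bijection between their sets of letters can be chosen increasing.
They are \emph{Cartesian-tree equivalent} if their Cartesian trees, rooted at the leftmost minimum, have the same shape.
They are \emph{palindrome equivalent} if their palindromic subwords occupy the same intervals.

An \emph{arc labelling} assigns to each pair $0\le s\le t<n$ a value $A(s,t)$, which may be \emph{blank}.
A non-blank pair is an \emph{arc}, with \emph{length} $t-s$ and \emph{span} $[s,t)$.
Let $N_L$ be the number of arcs of length at least $L$.
We extend $A$ to all integers $s\le t$.
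For $z\notin[0,n)$, the pair $(z,z)$ is a \emph{sentinel} with a label used nowhere else, and all other new pairs are blank.
Sentinels are not counted as arcs.

We write $X\approx X+d$ if $A(s,t)=A(s+d,t+d)$ for all $s\le t$ in $X$.
If this holds for a non-empty $X$ and $d\ne0$, the sentinels force both windows to lie in $[0,n)$.

\begin{fact}\label{fac:models}
For each of the following labellings, two windows in $[0,n)$ satisfy $\approx$ iff the corresponding subwords of $w$ are equivalent in the named sense.
\begin{enumerate}
\item[(a)] \emph{Exact:} every $(t,t)$ is an arc with label $w[t]$.
\item[(b)] \emph{Parameterized:} $(s,t)$ is an arc if $s<t$ are consecutive occurrences of a letter.
\item[(c)] \emph{Cartesian-tree:} $(s,t)$ is an arc if $s$ is the last position before $t$ with $w[s]\le w[t]$.
\item[(d)] \emph{Palindrome:} $(s,t)$ is an arc if $w[s]\ne w[t]$ and $w[s+1..t)$ is a palindrome.
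\item[(e)] \emph{Order-preserving:} $(s,t)$ is an arc if $s<t$ and no letter of $w[s+1..t)$ lies weakly between $w[s]$ and $w[t]$. Its label is the sign of $w[t]-w[s]$.
\end{enumerate}
In (b)--(d) all arcs have the same label. In (a)--(d) we have $N_0\le 2n$.
\end{fact}
\begin{proof}
Case (a) is clear, and (c) is the parent-distance characterization~\cite[Theorem~1]{Park}.
In the other cases, $A(s,t)$ depends only on the equivalence class of $w[s..t+1)$, which gives one direction.

For the converse in (b), two positions carry the same letter iff a path of arcs joins them.
In (d), a subword is not a palindrome iff it contains an arc with the same centre.
In (e), we recover the comparison of $w[s]$ and $w[t]$ by induction on $t-s$.
Either it is a label, or some $w[r]$ with $s<r<t$ lies weakly between the two letters, and then the comparisons for $(s,r)$ and $(r,t)$ determine it.

There is at most one arc per right end in (a)--(c), and at most one per centre in (d).
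\end{proof}

\subsection{Squares and runs}
Fix an arc labelling. For $x\ne y$, let $\lce(x,y)$ be the largest $k\ge0$ with $[x,x+k)\approx[y,y+k)$.
Let $\lcs(x,y)$ be the largest $k\ge0$ with $[x-k,x)\approx[y-k,y)$.

A \emph{square} is a pair $(x,p)$ with $p\ge1$ and $\lce(x,x+p)\ge p$.
Its \emph{halves} are always denoted by
\[
U=[x,x+p),\qquad V=[x+p,x+2p).
\]
A \emph{run} is a maximal set of squares of the form $\{(x,p):x_1\le x\le x_2\}$.
A square is \emph{branching} if $\lce(x,x+p)=p$.
If $\lce(x,x+p)>p$, then $(x+1,p)$ is a square too.
Hence the last square of every run is branching.

\begin{example}
The parameterized arcs of $\mathtt{abcacc}$ are $(0,3)$, $(2,4)$ and $(4,5)$.
The squares with $p=1$ form the run $0\le x\le4$.
Those with $p=2$ form the run $\{(0,2),(1,2)\}$, whose members are $\mathtt{abca}$ and $\mathtt{bcac}$.
This run ends because $(4,5)$ is an arc and $(2,3)$ is not.
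There is no square with $p=3$.
\end{example}

\subsection{Periods}
An integer $d\ge1$ is a \emph{period} of $X=[a,b)$ if $[a,b-d)\approx[a+d,b)$.
This is vacuous for $d\ge|X|$.
Let $\per(X)$ be the least period, so that empty windows have $\per(X)=1$.
Periods pass to subwindows and to equivalent windows.

For the parameterized labelling, a \emph{maximal repetition} is a window $[a,b)$ whose least period $p$ satisfies $2p\le b-a$ and is a period of neither $[a-1,b)$ nor $[a,b+1)$.

\begin{fact}\label{fac:shifts}
If $X\approx X+d$ and $X\approx X+d'$ with $d<d'$, then $d'-d\ge\per(X)$.
\end{fact}
\begin{proof}
Let $X=[a,b)$. As $X+d\approx X+d'$, the window $[a+d,b+d')$ has period $d'-d$. It contains $X+d\approx X$.
\end{proof}

\begin{lemma}[Fine and Wilf~\cite{FW}]\label{lem:FW}
A word of length at least $d+d'$ with ordinary periods $d$ and $d'$ has period $\gcd(d,d')$.
\end{lemma}

\section{Upper bound for runs of parameterized squares}\label{sec:upper}

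\RunsThm*

By Fact~\ref{fac:models}, it suffices to prove the following theorem for $L=0$.
Other values of $L$ are needed in Section~\ref{sec:tight}.

\begin{restatable}{theorem}{BranchThm}\label{thm:branching}
For every arc labelling and every integer $L\ge0$, there are $O(n+N_L)$ branching squares $(x,p)$ with $p\ge5L$. The implied constant is absolute.
\end{restatable}

Let $(x,p)$ be branching. Its halves are equivalent, but their extensions by one position are not.
So there is an $m\in[0,p]$ with
\begin{equation}\label{eq:mismatch}
A(x+m,\,x+p)\ne A(x+p+m,\,x+2p).
\end{equation}
Fix one such $m$ and call it the \emph{offset} of the square.
One of the two pairs in~\eqref{eq:mismatch} is non-blank. Fix such a pair $e$; it is an arc or the sentinel $(n,n)$.
Put $\varepsilon=1$ if $e$ is the first pair and $\varepsilon=-1$ otherwise.
We call $(e,\varepsilon)$ the \emph{witness} of the square.

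The span $S$ of $e$ has length $p-m$, and
\[
S\approx[x+m,x+p),\qquad S\approx S+\varepsilon p.
\]
The witness and $p$ together determine $x$.
We call the square \emph{exceptional} if $m<4\per(S)$.
Exceptional squares can be charged to their witnesses.

\begin{lemma}\label{lem:exceptional}
At most $8(N_L+1)$ branching squares with $p\ge5L$ are exceptional.
\end{lemma}
\begin{proof}
Fix a witness, and let $\ell$ be the length of its span $S$.
By Fact~\ref{fac:shifts}, the squares with this witness have values of $p$ that differ pairwise by at least $\per(S)$.
The same is true of their offsets $m=p-\ell$.
So at most four of them are exceptional.

It remains to see that $\ell\ge L$ if one of these has $p\ge5L$.
If $\ell\ge1$, then $\per(S)\le\ell$, so $p=\ell+m<5\ell$.
If $\ell=0$, then $p=m<4$, so $L=0$.
\end{proof}

We will bound the other squares by $O(n)$, whatever the number of arcs.
The first step shows that a large offset destroys periodicity.

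\begin{lemma}\label{lem:break}
A branching square with offset $m$ satisfies
\[
\per([x,x+p+1))+\per([x+p,x+2p+1))>m.
\]
\end{lemma}
\begin{proof}
Let $d,d'$ be the two least periods and $\ell=p-m$. For $0\le i\le m$, put
\[
u[i]=A(x+i,\,x+i+\ell),\qquad v[i]=A(x+p+i,\,x+p+i+\ell).
\]
The words $u$ and $v$ have ordinary periods $d$ and $d'$.
They agree on $[0,m)$ because $U\approx V$, and $u[m]\ne v[m]$ by~\eqref{eq:mismatch}.
If $d+d'\le m$, their common prefix has period $\gcd(d,d')$ by Lemma~\ref{lem:FW}.
Then $u[m]=u[m-d]=v[m-d']=v[m]$, a contradiction.
\end{proof}

Define the \emph{scale} of a square as the least $M\in\{1,2,4,\dots\}$ with $\per(U\ext{-8M})\le M$.
It exists because the trimmed window is eventually empty, and it depends only on the equivalence class of $U$.
A square of scale $M$ satisfies
\begin{equation}\label{eq:scale}
\per(U\ext{-8M})\le M,\qquad \per(U\ext{-4M})>M/2.
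\end{equation}
The second inequality is trivial for $M=1$ and follows from minimality otherwise.
It implies $p>8M$ when $M\ge2$, so always $M\le n$.
A branching square of scale $M$ is a \emph{seed} if $\per(U\ext{M})>M$ or $\per(V\ext{M})>M$.

\begin{lemma}\label{lem:seed}
A non-exceptional branching square of scale $M$ has offset $m\ge2M$ and is a seed.
\end{lemma}
\begin{proof}
We have $m\ge4\per(S)\ge4$. Choose a power of two $M'\in(m/4,m/2]$.
Then $U\ext{-8M'}\subseteq[x+m,x+p)\approx S$, so $\per(U\ext{-8M'})\le m/4<M'$.
Thus $M\le M'\le m/2$.
By Lemma~\ref{lem:break}, one of the two extended halves has least period greater than $m/2\ge M$.
It is contained in $U\ext{M}$ or in $V\ext{M}$.
\end{proof}

Next we locate the seeds. Fix a power of two $M\le n$.
A \emph{column} is a window $[a,a+M)$ with $M\mid a$.
For multiples $a$ and $c\ge0$ of $M$, the \emph{box} $(a,c)$ is the set of pairs $(x,p)$ with $a\le x<a+M$ and $c<p\le c+M$.

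Let $e_M(a)$ be the largest $b$ with $\per([a,b))\le M$.
Then $\per([a,b))\le M$ iff $b\le e_M(a)$.
The function $e_M$ is non-decreasing, and because of the sentinels
\[
a+M\le e_M(a)\le\max\{a,n\}+M.
\]
An \emph{estimate} is a function $E_M$ on the multiples of $M$ in $[-2M,n+9M]$ such that
\begin{equation}\label{eq:estimate}
e_M(a)\le E_M(a)\le e_M(a+M).
\end{equation}
Every estimate is non-decreasing.
In this section one may take $E_M=e_M$; the slack is for the algorithm.

\begin{lemma}\label{lem:boxes}
The seeds of scale $M$ are covered by $O(n/M)$ boxes.
Given an estimate, such a list of boxes can be produced in $O(n/M)$ time.
\end{lemma}
\begin{proof}
By~\eqref{eq:scale} and $U\approx V$, a seed has a half $X=[a',b')$ with
\[
\per(X\ext{-8M})\le M<\per(X\ext{M}).
\]
Let $[a,a+M)$ be the column of $a'$, so $0\le a<n$. Then
\[
b'-8M\le e_M(a'+8M)\le E_M(a+9M),\qquad b'+M>e_M(a'-M)\ge E_M(a-2M).
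\]
So $b'$ lies in an interval that depends only on $a$ and has length $E_M(a+9M)-E_M(a-2M)+9M$.
The sum of these lengths over the $O(n/M)$ columns telescopes.
All values of $E_M$ lie in $[-M,n+11M]$, so the sum is at most $11(n+12M)+9(n+M)=O(n)$.

Hence the pairs $(a',b')$ are covered by $O(n/M)$ cells of size $M\times M$.
The seed $(x,p)$ equals $(a',b'-a')$ or $(2a'-b',b'-a')$, so each cell gives rise to $O(1)$ boxes.
\end{proof}

The second inequality in~\eqref{eq:scale} limits what one box can contain.

\begin{lemma}\label{lem:two}
Let $Y=[a+2M,\,a+c-M)$.
Every square $(x,p)$ in the box $(a,c)$ satisfies $Y\approx Y+p$.
If the box contains a square of scale $M$, then at most two integers $p\in(c,c+M]$ satisfy $Y\approx Y+p$.
\end{lemma}
\begin{proof}
Every square in the box has $U\ext{-4M}\subseteq Y\subseteq U$.
The second inclusion gives the first claim.
If the square has scale $M$, the first inclusion gives $\per(Y)>M/2$.
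By Fact~\ref{fac:shifts}, the integers $p$ in question then differ pairwise by more than $M/2$.
\end{proof}

We can now prove the main bound.

\BranchThm*

\begin{proof}
By Lemma~\ref{lem:exceptional}, we need only count the non-exceptional branching squares.
By Lemmas~\ref{lem:seed} and~\ref{lem:boxes}, those of scale $M$ lie in $O(n/M)$ boxes.
By Lemma~\ref{lem:two}, they use at most two values of $p$ in each box.

Suppose that $(x,p)$ and $(x',p)$ are two of them in one box, with $x<x'$.
The offset $m$ of the first is at least $2M$, so $x'\le x+m$.
Then $x+m$ and $x+p$ both lie in the left half of $(x',p)$, which contradicts~\eqref{eq:mismatch}.
So each box contains at most two of these squares, and their total number is $\sum_M O(n/M)=O(n)$, where $M$ ranges over powers of two.
\end{proof}

\section{Computing runs in linear time}\label{sec:algo}

\AlgoThm*

An \emph{index} for a labelling answers $\lce$ and $\lcs$ queries in constant time.
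It also compares positions, in constant time, in a linear \emph{rank order} such that
\[
\lce(x,z)=\min\{\lce(x,y),\lce(y,z)\}
\]
whenever $y$ lies between $x$ and $z$ in that order.
Positions outside $[0,n)$ have $\lce$ zero with all others and are placed last.
Most of this section proves the following.

\begin{restatable}{theorem}{ListThm}\label{thm:list}
Given an index and an integer $L\ge0$, all branching squares $(x,p)$ with $p\ge5L$ can be listed in $O(n+N_L)$ deterministic time.
\end{restatable}

The algorithm has one \emph{stage} for each power of two $M\le n$.
Stage $M$ finds the seeds of scale $M$ and reaches the remaining branching squares of that scale from them.
The next lemma makes this possible.

\begin{lemma}\label{lem:propagate}
If a branching square $(x,p)$ of scale $M$ is not a seed, then $(x-q,p)$ is a branching square of scale $M$ for some $1\le q\le M$.
\end{lemma}
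\begin{proof}
Let $q=\per(U\ext{M})$ and $q'=\per(V\ext{M})$. Both are at most $M$, and both are periods of $U$.
We claim that $q=q'$. This is clear for $M=1$, so let $M\ge2$ and $g=\gcd(q,q')$.

For each $\ell<p-8M$, the word $(A(s,s+\ell))_{x\le s<x+p-\ell}$ has periods $q,q'$ and length greater than $q+q'$.
By Lemma~\ref{lem:FW} it has period $g$.
Every pair in $U\ext{-4M}$ has length less than $p-8M$, so $g$ is a period of $U\ext{-4M}$.
Then $g>M/2$ by~\eqref{eq:scale}, which forces $q=g=q'$.

It follows that the windows $[x,x+p+1)$ and $[x+p,x+2p+1)$ are each equivalent to their translates by $-q$.
So $(x-q,p)$ is a branching square whose halves are equivalent to $U$.
\end{proof}

We cannot afford $\Theta(M)$ time per box, so we sample.

\begin{lemma}\label{lem:sample}
Each of the following takes $O(\sqrt M\log(2M))$ time.
\begin{enumerate}
\item[(i)] Given $a$, compute a value $E_M(a)$ that satisfies~\eqref{eq:estimate}.
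\item[(ii)] Given a box, compute at most two \emph{candidates} that include $p$ for every square $(x,p)$ of scale $M$ in the box.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r=2^{\lceil(\log_2M)/2\rceil}$, a divisor of $M$. For integers $b$ and $c\ge0$, put
\[
B=[b,b+r),\qquad G=\{b+c+r,\ b+c+2r,\ \dots,\ b+c+M\}.
\]
The map $(y,z)\mapsto z-y$ is a bijection from $B\times G$ onto $(c,c+M]$.
In $O(\sqrt M\log(2M))$ time we sort $B$ by rank and locate each $z\in G$ in the sorted list.
The value $\lce(y,z)$ does not increase as $y$ moves away from $z$ in either direction.
So we know $\max_{y\in B}\lce(y,z)$ for each $z$, and we can list the pairs with $\lce(y,z)$ at least a given threshold in constant time per pair.

(i) Take $b=a$ and $c=0$, and let $E_M(a)$ be the maximum of $z+\lce(y,z)$.
The window $[a,e_M(a))$ has a period $d\le M$, and the pair with $z-y=d$ gives $E_M(a)\ge e_M(a)$.
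Conversely, $[y,z+\lce(y,z))$ has period $z-y\le M$, so $z+\lce(y,z)\le e_M(y)\le e_M(a+M)$.

(ii) For the box $(a,c)$, take $b=a+M$ and list the differences $p=z-y$ with $\lce(y,z)\ge c-2M$.
If a third one appears, stop and return no candidates.
For any $y\in B$ and any square in the box, we have $Y\subseteq[y,y+c-2M)\subseteq U$, with $Y$ as in Lemma~\ref{lem:two}.
So every square in the box has its $p$ on the list, and every $p$ on the list satisfies $Y\approx Y+p$.
By Lemma~\ref{lem:two}, no third difference appears if the box contains a square of scale $M$.
\end{proof}

A \emph{task} of stage $M$ is a pair $(a,p)$ with $M\mid a$, $0\le a<n$ and $\max\{1,5L\}\le p\le n$.
It asks for all branching squares $(x,p)$ with $x\in[a,a+M)$.
The task is \emph{admissible} if both of the following hold:
\begin{enumerate}
\item[(T1)] $M=1$ or $E_{M/2}(a+3M)<a+p-3M$;
\item[(T2)] $E_M(a+9M)\ge a+p-8M$.
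\end{enumerate}
These tests keep different stages from repeating the same work.

\begin{lemma}\label{lem:admissible}
\begin{enumerate}
\item[(i)] A task $(a,p)$ of stage $M$ is admissible if some square $(x,p)$ with $x\in[a,a+M)$ has scale $M$.
\item[(ii)] An admissible task satisfies $\per([a+3M,a+p-3M))>M/2$.
\item[(iii)] For fixed $z$ and $p$, at most three stages have an admissible task $(a,p)$ whose column contains $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $U\ext{-4M}\subseteq[a+4M,a+p-3M)$ and $[a+9M,a+p-8M)\subseteq U\ext{-8M}$.
By~\eqref{eq:scale} and~\eqref{eq:estimate}, the first inclusion gives $E_{M/2}(a+3M)\le e_{M/2}(a+4M)<a+p-3M$ when $M\ge2$.
The second gives $a+p-8M\le e_M(a+9M)\le E_M(a+9M)$.

(ii) This is trivial for $M=1$. Otherwise (T1) gives $e_{M/2}(a+3M)<a+p-3M$.

(iii) Suppose that $(a,p)$ and $(a',p)$ are such tasks in stages $M$ and $M'\ge8M$. Then
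\[
[a'+3M',a'+p-3M')\subseteq[z+2M',z+p-3M')\subseteq[a+10M,a+p-8M).
\]
The last window has a period at most $M$, because (T2) gives $a+p-8M\le e_M(a+10M)$.
This contradicts (ii) for the first window.
\end{proof}

We \emph{scan} a task $(a,p)$ as follows.
Set $x=\max\{a,\ a+p-\lcs(a+p,a+2p)\}$, and repeat these steps while $x<a+M$:
\begin{enumerate}
\item Set $t=x+\lce(x,x+p)$. If $t\ge a+p+M$, stop.
\item Set $s=t-\lcs(t+1,t+p+1)$. If $x\le t-p\le s$, report $(t-p,p)$.
\item Set $x=s+1$.
\end{enumerate}

\begin{lemma}\label{lem:scan}
A scan reports exactly the squares that its task asks for.
If any $K$ different admissible tasks, from any stages, are scanned, the total time is $O(K+N_L)$.
\end{lemma}
\begin{proof}
If $x'\ge a$ is smaller than the initial $x$, then $[x',a+p)$ is not equivalent to its translate by $p$, so $(x',p)$ is not a square.
The initial $x$ also ensures that the first value of $t$ is at least $a+p$.

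In Step~2, the window $[x,t)$ is equivalent to its translate by $p$, and $[x,t+1)$ is not.
Hence $x\le s\le t$ and $A(s,t)\ne A(s+p,t+p)$.
For every $x'\in[x,s]$ we get $\lce(x',x'+p)=t-x'$, so $(x',p)$ is branching iff $x'=t-p$.
The next value of $t$ is larger, because $[s+1,t+1)$ is equivalent to its translate by $p$.
When Step~1 stops, every remaining $x'$ in the column has $\lce(x',x'+p)\ge t-x'>p$.
This proves correctness.

For the running time, consider an iteration other than the last of its scan. It has
\[
a\le s<a+M,\qquad a+p\le t<a+p+M.
\]
So $\ell=t-s$ satisfies $|\ell-p|<M$.
If $M=1$, then $\ell=p$. If $M\ge2$, then $p>6M$ by Lemma~\ref{lem:admissible}(ii).
In both cases $\ell\ge5p/6$, so $\ell\ge\max\{1,L\}$.
Thus one of $(s,t)$ and $(s+p,t+p)$ is an arc $e$ counted by $N_L$.
We charge the iteration to $(e,\varepsilon)$, where $\varepsilon=1$ for the first pair and $\varepsilon=-1$ for the second.
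The span $S$ of $e$ satisfies $S\approx S+\varepsilon p$ and $S\approx[s,t)\supseteq[a+3M,a+p-3M)$.
In particular $\per(S)>M/2$.

Fix $(e,\varepsilon)$, and let $M^*$ be the largest stage that charges it.
All values of $p$ in its charges lie in $(\ell-M^*,\ell+M^*)$.
By Fact~\ref{fac:shifts} they differ pairwise by more than $M^*/2$, so there are at most four of them.
Each value of $p$ determines $s$.
By Lemma~\ref{lem:admissible}(iii) with $z=s$, it occurs in at most three stages, and once in each.
So $(e,\varepsilon)$ receives at most twelve charges.
\end{proof}

\ListThm*

\begin{proof}
We run the stages in increasing order.
Stage $M$ computes an estimate by Lemma~\ref{lem:sample}(i) and the boxes of Lemma~\ref{lem:boxes}.
For each box $(a,c)$ and each of its candidates $p$, it creates the task $(a,p)$.
It then visits the columns from left to right and scans each admissible task of the current column once.
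An array of time stamps indexed by $p$ detects duplicates.
Whenever the scan of $(a,p)$ reports a square, it creates the task $(a+M,p)$.
Pairs outside the range allowed for tasks are ignored.

We show by induction on $x$ that stage $M$ reports every branching square $(x,p)$ of scale $M$ with $p\ge5L$.
Its task is admissible by Lemma~\ref{lem:admissible}(i), so it is enough that the task is created.
For a seed, this follows from Lemmas~\ref{lem:boxes} and~\ref{lem:sample}(ii).
Otherwise the square $(x-q,p)$ of Lemma~\ref{lem:propagate} is reported in stage $M$.
It lies in the same column or the preceding one, and in both cases the task is created.

Estimates and candidates take
\[
\sum_M O\!\left(\frac nM\sqrt M\log(2M)\right)=O(n)
\]
time, and they create $O(n)$ tasks.
Each further task is created by a scan that reports a square.
Each square is reported at most three times by Lemma~\ref{lem:admissible}(iii).
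So there are $O(n+N_L)$ tasks by Theorem~\ref{thm:branching}, and Lemma~\ref{lem:scan} bounds the time spent on scans.
A radix sort removes repeated reports.
\end{proof}

To build an index we use the following result.

\begin{lemma}[Cole and Hariharan~\cite{CH}]\label{lem:CH}
Let $S_0,\dots,S_n$ be words with $|S_i|=n+1-i$, none a prefix of another.
Suppose that whenever $S_i$ and $S_j$, $i\ne j$, share a prefix of length $k>0$, the words $S_{i+1}$ and $S_{j+1}$ share a prefix of length $k-1$.
Given constant-time access to their characters, their compacted trie can be built in $O(n)$ expected time.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
\emph{The index.}
In the labellings (b) and (c), each position is the right end of at most one arc.
The arcs are found in $O(n)$ time, by radix sorting or with a stack.
Let $S_x$ have one character for each $t\in[x,n)$, followed by an end marker.
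The character is $t-s$ if there is an arc $(s,t)$ with $s\ge x$, and $0$ otherwise.
The longest common prefix of $S_x$ and $S_y$ has length $\lce(x,y)$, and Lemma~\ref{lem:CH} applies.
The leaf order of the trie is a rank order, and lowest common ancestor queries~\cite{BF} give $\lce$.
The same construction for the reversed word gives $\lcs$, and the two tries together form an index for the reversed word as well.
For Cartesian trees, we first replace $w[i]$ by the rank of the pair $(w[i],i)$.
This leaves the arcs unchanged and makes the letters distinct, so that reversal preserves equivalence.

\emph{The runs.}
Theorem~\ref{thm:list} with $L=0$ lists the branching squares in $O(n)$ time.
Those for which $(x+1,p)$ is not a square are the last squares of the runs.
The reversed word gives the first squares.
We pair them up after a radix sort by $(p,x)$.

\emph{Counting and listing.}
Let $\lambda[0]=0$ and $\lambda[x]=\max_{0\le y<x}\lce(y,x)$.
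The maximum is attained at the nearest smaller position on one of the two sides of $x$ in rank order, so a stack computes $\lambda$ in $O(n)$ time.
A square $(x,p)$ is the leftmost occurrence of its equivalence class iff $\lambda[x]<2p$.
Put $C_h(x)=|\{y\in[0,x):\lambda[y]<h\}|$.
The run $\{(x,p):x_1\le x\le x_2\}$ contains $C_{2p}(x_2+1)-C_{2p}(x_1)$ leftmost occurrences.

We evaluate all these terms in one sweep over $x$.
For each threshold $h\le n$, we store the last position at which the truth value of $\lambda[x]<h$ changed, together with $C_h$ at that position.
This gives $C_h(x)$ for the current $x$ in constant time.
A step of the sweep updates $|\lambda[x+1]-\lambda[x]|$ thresholds.
Since $\lambda[x+1]\ge\lambda[x]-1$ and $0\le\lambda[x]\le n$, there are $O(n)$ updates in total.

To list the leftmost occurrences in a run, we recursively apply range-minimum queries~\cite{BF} to $\lambda[x_1..x_2]$, stopping when the minimum is at least $2p$.
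This costs $O(1)$ per run and $O(1)$ per reported square.
For squares that are distinct as words, we compute $\lambda$ from the ordinary suffix tree of $w$ instead.
\end{proof}

\section{Tight bounds for maximal repetitions and order-preserving runs}\label{sec:tight}

\TightThm*

\subsection{Maximal parameterized repetitions}
\paragraph{Upper bound.}
Let $[x,t+p)$ be a maximal repetition with least period $p$. It is determined by $t$ and $p$.
By maximality, $A(s,t)\ne A(s+p,t+p)$ for some $s\in[x,t]$.
If $t-s\le p$, then $(t-p,p)$ is a branching square, since $t-p\ge x$.
Theorem~\ref{thm:branching} allows $O(n)$ repetitions of this kind.

Otherwise one of the two pairs is an arc $e$ of length $\ell>p$.
Its span $S$ satisfies $S\approx S+\varepsilon p$, with the sign $\varepsilon$ defined as before, and $(e,\varepsilon,p)$ determines the repetition.
Let $q=\per(S)$, and let $s_0$ be the first position of $S$.
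The letter $w[s_0]$ occurs only once in $S$.
The letters at the positions $s_0,s_0+q,s_0+2q,\dots$ of $S$ are therefore distinct, because an equality between two of them could be shifted back to $s_0$.
Hence $q\ge\ell/\sigma$.
By Fact~\ref{fac:shifts}, at most $\sigma$ values $p\in[1,\ell)$ occur with $(e,\varepsilon)$.
There are fewer than $n$ arcs, so the total is at most $2\sigma n+O(n)$.

\paragraph{Lower bound.}
For $\sigma<8$, the subwords $\mathtt{aa}$ and $\mathtt{bb}$ of a prefix of $\mathtt{aabbaabb}\cdots$ give $\Omega(n)$ maximal repetitions.
For $\sigma\ge8$, let $k=\lfloor\sigma/4\rfloor$.
Take words $u_1,u_2,u_3$ of length $k$ whose $3k$ letters are all different, and put $z=u_1u_2u_1u_3$.
The arcs of $z$ are $(s,s+2k)$ for $0\le s<k$.

Let $1\le x<k<j<2k$, $p=j-x$ and $R=[x,j+2k)$.
Write $1$ for an arc and $0$ for a blank.
The periods of $R$ are those of the word
\[
(A(s,s+2k))_{x\le s<j}=1^{k-x}0^{j-k}.
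\]
This word has no proper border, so $\per(R)=p$. Also $|R|=p+2k\ge2p$.
Extending $R$ by one position on either side stays inside $z$.
It produces a word of length $p+1$ that starts with $1$ and ends with $0$, and thus lacks period $p$.
So $R$ is a maximal repetition in every occurrence of $z$.
A word of length $n$ that starts with $\lfloor n/(4k)\rfloor$ copies of $z$ has at least $\lfloor n/(4k)\rfloor(k-1)^2=\Omega(\sigma n)$ of them.
This proves Theorem~\ref{thm:tight}(i).

\subsection{Order-preserving runs}
Here there can be many arcs, but few long ones.
We treat short squares separately.

\begin{lemma}\label{lem:short}
For every labelling and every $P\ge1$, there are $O(n\log(2P))$ branching squares with $p\le P$.
Given an index, they can be listed within this time bound.
\end{lemma}
\begin{proof}
For each such square, $x$ and $x+p$ lie in a common block $[jP,(j+2)P)\cap[0,n)$.
The blocks have total size $O(n)$.
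Consider a set $Z$ of at least two positions of a block, and let $k$ be the least $\lce$ within $Z$.
The relation $\lce>k$ partitions $Z$ into at least two classes.
So $Z$ splits into two non-empty parts with $\lce$ exactly $k$ between them.
A branching square whose positions $x,x+p$ are separated by this split has $p=k$.
It is therefore $(y,k)$ or $(y-k,k)$ for some $y$ in the smaller part.

Recurse on both parts, starting from the whole block.
Each position is in the smaller part at most $\log_2(2P)$ times, which gives the bound.
With an index, we sort the block by rank, split at a minimum $\lce$ of neighbours, and test the two pairs for each $y$.
\end{proof}

\paragraph{Upper bound.}
Let $(s,t)$ be an order-preserving arc of length at least $L\ge1$.
Then $s<n-L$, and $w[s]$ does not occur in $(s,s+L)$.
So there are at most $n/L$ such starts $s$ per letter.
Arcs with a common start end in different letters.
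Thus $N_L\le\sigma^2n/L$.
Taking $L=\sigma^2$ in Theorem~\ref{thm:branching} and $P=5\sigma^2$ in Lemma~\ref{lem:short} gives $O(n\log\sigma)$ branching squares.

\paragraph{Algorithm.}
We use the encoding of~\cite{OPI}.
The character of $S_x$ at $t$ records the distances from $t$ to the last occurrences in $[x,t)$ of the weak predecessor and the weak successor of $w[t]$ among the letters of $w[x..t)$.
The longest common prefixes of these words are the $\lce$ values.
After the letters are renamed to $[0,\sigma)$, a wavelet tree built in $O(n\log\sigma)$ time returns any such character in $O(\log\sigma)$ time~\cite{GNP}.
So Lemma~\ref{lem:CH} gives indexes for $w$ and its reversal in $O(n\log\sigma)$ expected time.
Theorem~\ref{thm:list} and Lemma~\ref{lem:short} list the branching squares, and the rest of the proof of Theorem~\ref{thm:algo} is unchanged.

\paragraph{Lower bound.}
For $\sigma<8$, use $\mathtt{a}^n$.
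Otherwise choose $K=2^k\in(\sigma/4,\sigma/2]$, so that $k\ge2$.
For $0\le i<K$, let $v_i$ be the number obtained by reversing the $k$-bit representation of $i$, and put
\[
z=v_0v_0\,v_1v_1\cdots v_{K-1}v_{K-1}.
\]
For $g\ne h$, we have $v_g<v_h$ iff $g$ has a zero at the lowest bit where $g$ and $h$ differ.

Let $0\le j\le k-2$, $p=2^{j+1}$ and $0\le i<K-2^{j+1}$.
If $0<|g-h|<2^j$, the lowest differing bit is below bit $j$, and adding $2^j$ to both numbers does not change the comparison.
Hence $(2i,p)$ is a square.
The left half of $(2i+1,p)$ starts with $v_i$ and ends with $v_{i+2^j}$.
Its right half starts with $v_{i+2^j}$ and ends with $v_{i+2^{j+1}}$.
Both comparisons are decided by bit $j$, with opposite outcomes.
So $(2i+1,p)$ is not a square, and a run ends at $(2i,p)$.

Each occurrence of $z$ thus contains the ends of at least $(k-1)K/2$ runs.
A word of length $n$ that starts with $\lfloor n/(2K)\rfloor$ copies of $z$ has at least $(k-1)n/8=\Omega(n\log\sigma)$ runs.
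This proves Theorem~\ref{thm:tight}(ii).

\section{Conclusions}
The parameterized squares of a word form $O(n)$ runs over every alphabet, and the runs can be found in linear expected time.
The proof uses only that the equivalence is described by $O(n)$ arcs.

We have not optimized the constant in Theorem~\ref{thm:runs}.
It would be interesting to know its true value, and whether an argument based on Lyndon words, as in~\cite{Runs}, can reach it.
Crochemore et al.~\cite{OPI} asked whether the longest order-preserving square can be found in $o(n\log n)$ time.
Theorem~\ref{thm:tight}(ii) achieves this in expectation for $\sigma=n^{o(1)}$.
It also shows that for polynomially large alphabets, such an algorithm cannot list all runs.

\end{document}
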